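\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Self-similar wave breaking in the Korteweg-de Vries equation\\ beyond the modulation approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the exact solution of the Korteweg-de Vries equation for a positive pulse that breaks into a medium at rest. The initial profile is $(-x)^{1/n}$ ($x<0$, $n>1$) plus an arbitrary bounded perturbation of compact support. So far the resulting dispersive shock wave has been described by a self-similar solution of the Whitham equations. We prove that this solution governs the long-time behavior for every $n>1$, and we find the phase of the oscillations. Their amplitude grows as $t^{1/(n-1)}$, while the error of our formula inside the shock is $O(t^{-1/(2n-2)})$. To this accuracy the perturbation enters only through its area. The leading solitons are found with the same accuracy. They lag behind the Whitham edge by a number of soliton widths that grows as $\ln t$. The two descriptions overlap and cover everything ahead of the small-amplitude edge.
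\end{abstract}

\maketitle

{\bf When a nonlinear wave breaks in a weakly dispersive medium, an expanding train of oscillations appears, called a dispersive shock wave (DSW). Modulation theory predicts its envelope and the motion of its edges by averaging over the oscillations. For power-law pulses these predictions are known in closed form, but averaging gives no bound on its own error. Here we start from the Korteweg-de Vries equation itself and obtain the wave field, crest by crest, with an absolute error that tends to zero. The result confirms the modulation solution, corrects its law for the front, and shows how little the shock remembers of the initial shape near the breaking point.}

\section{Introduction}

The description of DSWs goes back to Gurevich and Pitaevskii \cite{gp}, who applied Whitham's averaging method \cite{whitham} to the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
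u_t+6uu_x+u_{xxx}=0
\end{equation}
(see the review \cite{eh}). A positive pulse that breaks at its boundary with a quiescent medium is modeled by the profile $(-x)_+^{1/n}$, $n>1$, where $y_+=\max(y,0)$. The corresponding self-similar modulation was introduced in Ref.~\cite{gkm}. It was found explicitly for $n=2$ in Ref.~\cite{ks} and studied in connection with supersonic flows in Ref.~\cite{gkke}. Kamchatnov \cite{k19} gave it in closed form for all $n>1$ and both polarities. The later developments \cite{k20,k21} also remain within modulation theory.

Rigorous results on DSWs concern other data. For decaying pulses and small dispersion, Lax and Levermore \cite{ll} found the weak limit, and Deift, Venakides and Zhou \cite{dvz} found the oscillations. Their phase is expressed through the potential of the hodograph method \cite{gk}. Claeys and Grava \cite{cg} described the soliton edge for analytic data shortly after breaking. For a bounded step, the leading solitons were found by Khruslov \cite{khruslov} and the modulated wave in Refs.~\cite{egkt,ept}; soliton gases were treated in Ref.~\cite{ggjm}. Among unbounded solutions, the long-time behavior is known for the special solution of the Painlev\'e I hierarchy that describes cubic breaking \cite{claeys}. Dubrovin and Minakov \cite{dm} solved the Cauchy problem for its compact perturbations, but left their asymptotics open.

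None of these results applies to the power-law pulse. It is not smooth, and its Schr\"odinger operator is not bounded below, so that even the existence theorem of Grudsky and Rybkin \cite{gr} does not cover it. In this paper we consider the data
\begin{equation}\label{data}
u_0(x)=(-x)_+^{1/n}+p(x),\qquad M=\int p\,dx ,
\end{equation}
where $n>1$ and $p$ is any real bounded measurable function vanishing outside $[-X,X]$, $X\ge1$. We construct the global solution and prove the asymptotic formulas (\ref{main}) for the DSW and (\ref{sol}) for its leading solitons. We use the steepest descent method of Ref.~\cite{dvz} and, at the front, Khruslov's idea of expanding a determinant.

\section{Whitham modulation theory}

We first put the solution of Ref.~\cite{k19} in a form that yields the inequalities needed later. One Riemann invariant is zero, and the other two, $0<r_2<r_3$, define the velocity, modulus and wavelength
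\[
V=2(r_2+r_3),\qquad m=r_2/r_3,\qquad L=2K/\sqrt{r_3},
\]
where $K=K(m)$ is the complete elliptic integral of the first kind. Let $\langle\,\cdot\,\rangle$ denote the average over $r_2<\la<r_3$ with the weight $d\la/[\pi\sqrt{(\la-r_2)(r_3-\la)}]$. The hodograph equations of Ref.~\cite{k19} are
\begin{equation}\label{hod}
x-Vt-W+\frac{L}{\prt L/\prt r_i}\left(2t+\frac{\prt W}{\prt r_i}\right)=0,\qquad i=2,3,
\end{equation}
where
\begin{equation}\label{W}
W=-c_n\langle\la^n\rangle=-c_nr_3^n\,{}_2F_1(-n,\tfrac12;1;1-m),\qquad
c_n=\int_0^1\!\sqrt{1-s^{1/n}}\,ds=\frac{\sqrt\pi\,\Gamma(n+1)}{2\Gamma(n+3/2)} .
\end{equation}
As usual \cite{eh}, they say that $N=-(x-Vt-W)/L$ is stationary in $r_2$ and $r_3$.

We introduce the self-similar variables
\[
\ga=\frac1{n-1},\qquad z=\frac{x}{t^{1+\ga}},\qquad r_2=t^\ga a^2,\qquad r_3=t^\ga b^2,\qquad \Lambda=t^{1+3\ga/2},
\]
and from now on take averages over $a^2<\la<b^2$, with $\la=k^2$. Then
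\[
N=-\Lambda\frac{b\langle f\rangle}{2K},\qquad f(\la)=z-4\la+c_n\la^n .
\]
The function
\[
\omega(\la)=\frac{d}{dk}\,[kf(k^2)]=z-12\la+(2n+1)c_n\la^n
\]
is strictly convex for $\la>0$. We extend it convexly to $\la<0$ by dropping the last term. Therefore
\[
Q(\la)=\left\langle\frac{\omega(\la)-\omega(\la')}{\la-\la'}\right\rangle_{\la'}
\]
is strictly increasing on the real axis. Let $Y(k)=\sqrt{(k^2-a^2)(k^2-b^2)}\sim k^2$, with cuts $\pm[a,b]$. It is negative for real $k^2<a^2$, and its upper boundary value on $(a,b)$ is $Y_+=i|Y|$. We impose the conditions
\begin{equation}\label{cond}
\langle\omega\rangle=0,\qquad \int_0^aY(k)Q(k^2)\,dk=0 .
\end{equation}

The function $Q+12$ is positive, independent of $z$, and homogeneous of degree $n-1$ in $(\la,a^2,b^2)$. So for each $m\in(0,1]$ the second condition determines $b$, the first then determines $z$, and both are continuous in $m$. As $m\to0$ the second condition becomes $Q(0)=0$, which gives $b^{2n-2}=12-6/n$ and $z=z_-$. At $m=1$ the conditions become $f(b^2)=f'(b^2)=0$, which gives $b=k_*$ and $z=z_+$. Here
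\begin{equation}\label{edges}
z_-=-6\Big(1-\frac1n\Big)\Big(12-\frac6n\Big)^{\ga},\qquad
k_*^2=\Big(\frac4{nc_n}\Big)^{\ga},\qquad z_+=4\Big(1-\frac1n\Big)k_*^2 ,
\end{equation}
and $z_\pm$ are the edges found in Ref.~\cite{k19}.

By (\ref{cond}), the only zero of $Q$ lies in $(0,a^2)$. Hence $\rho=|Y|Q/\pi$ is positive on $(a,b)$. We define
\[
\mu=\int_a^b\rho\,ds,\qquad g(k)=\int_a^b\ln\frac{k-s}{k+s}\,\rho(s)\,ds,\qquad
\varphi=kf(k^2)-g,\qquad \varphi_0=zk-4k^3-g .
\]
The function $g$ is odd, and $g_+-g_-=2\pi i\mu$ on $(-a,a)$. The expression $\omega-YQ=Y\langle\omega(\la')/(k^2-\la')\rangle$ has the same jump as $g'$, and it vanishes at infinity by (\ref{cond}). So it equals $g'$. Thus $\varphi'=YQ$ for $\re k>0$, and $\varphi_0'=YQ$ on the imaginary axis, where $Q\le Q(0)<0$. Since $\re\varphi(0)=0$, we obtain
\begin{equation}\label{ineq}
\re\varphi=0\ \text{ on }[a,b],\qquad \re\varphi>0\ \text{ on }(0,a)\cup(b,\infty),\qquad
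\varphi_0'(i\eta)\ge c(1+\eta^2)\ \text{ for real }\eta .
\end{equation}
Here and below $c$ and $C$ denote positive constants.

To identify this solution we use the argument of Mhaskar and Saff \cite{ms}. Take any pair $0<\tilde a<\tilde b$, and mark the corresponding quantities by a tilde. The function
\[
U(s)=\int_{\tilde a}^{\tilde b}\ln\Big|\frac{k+s}{k-s}\Big|\frac{dk}{|\tilde Y|}
\]
vanishes at $s=0$. Its derivative is zero on $(\tilde a,\tilde b)$ and equals $-\pi/\tilde Y(s)$ elsewhere. Hence $U\le\pi\tilde K/\tilde b$, with equality exactly on $[\tilde a,\tilde b]$. By (\ref{ineq}),
\[
\frac\pi2\,\widetilde{\langle f\rangle}=\int_{\tilde a}^{\tilde b}\frac{kf\,dk}{|\tilde Y|}\ge-\int_a^b\rho\,U\,ds\ge-\frac{\pi\mu\tilde K}{\tilde b}.
\]
Thus $\tilde N\le\Lambda\mu$, with equality only if the two intervals coincide.

It follows that (\ref{cond}) implies (\ref{hod}), and that $z$ determines $m$. The continuous function $z(m)$ is therefore increasing. For a given $m$, Eqs.~(\ref{hod}) have only the solution written in Ref.~\cite{k19}. We conclude that \emph{for every $n>1$ this solution is single-valued on $z_-<z<z_+$ and is the unique maximum point of $N$.} Below, $N=\Lambda\mu$ is the maximal value. It obeys $N_x=-1/L$ and vanishes at $z_+$, so it counts the waves ahead of the point $x$.

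\section{Spectral data of a positive pulse}

The KdV equation is associated with the problem
\begin{equation}\label{schr}
\psi_{xx}+u_0\psi=\ka^2\psi .
\end{equation}
We need the following Liouville-Green theorem (\cite{olver}, Chap.~6, \S11). Consider $\psi''=q^2\psi$ with $q$ analytic and nonzero. Call a path to infinity admissible if $\re\int q$ increases along it. Then the solution recessive at infinity is $q^{-1/2}e^{-\int q}(1+\varepsilon)$, where $|\varepsilon|$ and $|\varepsilon'/q|$ do not exceed $e^{\mathcal E}-1$, and $\mathcal E$ is the integral of $|q^{-1/2}(q^{-1/2})''|$ along the path. The parallel rays used below are admissible with a margin, so they can be merged near infinity.

For $y=-x>X$ the potential is the analytic function $y^{1/n}$. Let $\phi_\pm$ be the solution recessive as $y\to\infty e^{\mp i\pi/4}$. It can be chosen locally analytic in $\ka$. Rays in this direction from large real $y$ are admissible, so on the real axis
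\[
\phi_\pm\sim y^{-1/4n}\exp\Big(\mp i\int^y\!\sqrt{y^{1/n}-\ka^2}\,dy\Big).
\]
For $\im\ka^2>0$ the solution $\phi_+$ decays as $x\to-\infty$. For real $\ka^2$ its flux $\im(\bar\phi\phi_x)$ is positive. The derivative of the flux is $|\phi|^2\,\im\ka^2$, and therefore
\begin{equation}\label{herg}
\im(\phi_{+x}/\phi_+)>0
\end{equation}
for all $x$ and all $\ka$ in the closed first quadrant. The solution $\phi_-$ has the conjugate properties in the fourth quadrant.

We write $\phi=Ae^{\ka x}(1+\beta)$ and $\phi_x=\ka Ae^{\ka x}(1-\beta)$. Then $\beta=(\ka-\phi_x/\phi)/(\ka+\phi_x/\phi)$, and (\ref{schr}) becomes
\begin{equation}\label{ric}
\beta_x=-2\ka\beta+\frac{u_0}{2\ka}(1+\beta)^2,\qquad (\ln A)_x=-\frac{u_0}{2\ka}(1+\beta).
\end{equation}
The reflection coefficients are $S_\pm=\beta_\pm(X)e^{2\ka X}$. By (\ref{herg}), they are analytic in their closed quadrants, $|S_\pm|\le1$ on the imaginary axis, and
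\begin{equation}\label{bb}
|\beta_\pm|\le1+2|\ka|/|\im\ka| .
\end{equation}
Also by (\ref{herg}), the spectral density
\begin{equation}\label{wdef}
w=i(S_+-S_-)=\frac{i(\phi_+\phi_{-x}-\phi_{+x}\phi_-)}{2\ka A_+(X)A_-(X)}
\end{equation}
is positive for $\ka>0$.

Now let $\ka$ be large, with $|\arg\ka|\le\alpha_0$ and $\alpha_0$ small. The substitution $y=\ka^{2n}s$ gives $\psi_{ss}=\ka^{4n+2}q^2\psi$ with $q=(1-s^{1/n})^{1/2}$. We have $|\arg(e^{\mp i\pi/4}q)|\le\pi/4$ in the sector $0\le\mp\arg s\le\pi/4$, and $q\approx1$ near $s=0$. So the rays in the direction $e^{\mp i\pi/4}$ are admissible if they start at $s=2$, or at a small point $s=y\ka^{-2n}$ with $y\ge X$. In the first case $\mathcal E=O(|\ka|^{-2n-1})$. In the second case $\mathcal E=O(|\ka|^{-2n-1}|s|^{1/n-1})=O(|\ka|^{-3})$. At these points, with relative errors $O(\ka^{-3})$,
\begin{equation}\label{lg}
\phi_\pm=q^{-1/2}\exp\Big(-\ka^{2n+1}\!\int_0^sq\,ds\Big),\qquad \phi_{\pm x}=\ka q\,\phi_\pm .
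\end{equation}

At $s=2$ the two branches of $q$ are $\pm i|q|$, and the two integrals add up to $2c_n$. So the numerator in (\ref{wdef}) is $2\ka\exp(-2c_n\ka^{2n+1})(1+O(\ka^{-3}))$. At $x=-X$, Eq.~(\ref{lg}) gives
\[
\beta=O(\ka^{-2}),\qquad \ln A=\frac1{2\ka}\int_0^Xy^{1/n}dy+O(\ka^{-3}).
\]
The first equation (\ref{ric}) preserves the bound on $\beta$ up to $x=X$. The second then gives $\ln A(X)=-M/2\ka+O(\ka^{-3})$. As a result,
\begin{equation}\label{w}
w=\exp\Big(-2c_n\ka^{2n+1}+\frac M\ka+O(\ka^{-3})\Big),\qquad |\arg\ka|\le\alpha_0 .
\end{equation}
The bound on $\beta$ and (\ref{bb}) also show that $|S_\pm|\le Ce^{2X\re\ka}$ throughout the closed quadrants.

\section{Solution of the Cauchy problem}

Let the contour $\mathcal C$ consist of the upward line $\re\ka=\ka_0>0$ and the ray $[\ka_0,\infty)$. We put $d\sigma=S_\pm\,d\ka/2\pi i$ on the upper and lower halves of the line, and $d\sigma=w\,d\ka/2\pi$ on the ray. We define
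\[
F(y,t)=\int_{\mathcal C}e^{8\ka^3t-\ka y}\,d\sigma,\qquad \theta=8\ka^3t-2\ka x .
\]
Since $2n+1>3$, the integral converges with all derivatives for $t>0$. By (\ref{wdef}) it does not depend on $\ka_0$.

Let $\cH$ be the operator on $L^2(0,\infty)$ with kernel $F(2x+s+s',t)$. It is of trace class, being an integral of the rank-one kernels $e^{-\ka(s+s')}$, whose trace norm is $1/(2\re\ka)$. For a real $v\ne0$ with Laplace transform $\hat v$ we have $(v,\cH v)=\int_{\mathcal C}e^\theta\hat v^2d\sigma$. Let $\ka_0\to0$. The line contributes at least $-\|v\|^2$, by Plancherel's identity and $|S_\pm|\le1$. The ray contributes a positive amount. Hence $1+\cH$ is invertible, and we can set
\begin{equation}\label{dyson}
(1+\cH)B=-F(2x+\cdot\,,t),\qquad u=2\prt_xB(0)=2\prt_x^2\ln\det(1+\cH).
\end{equation}

To see that this solves our problem, replace $u_0$ by zero for $x<-\ell$. For such data the classical inverse scattering method \cite{marchenko,gr} gives the solution $u^\ell$ by the formulas (\ref{dyson}). Its kernel $F^\ell$ is the integral of $S^\ell e^{8\ka^3t-\ka y}/2\pi i$ along a vertical line to the right of all poles of $S^\ell$. The coefficient $S^\ell$ is found from (\ref{ric}) with $\beta(-\ell)=0$.

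Take $\ka_0=C_1\ell^{1/2n}$ with large $C_1$, and bend the line in both integrals into the rays $\arg(\ka-\ka_0)=\pm\pi/3$. On these rays $|\beta_\pm(-\ell)|\le C$ by (\ref{bb}) and (\ref{lg}), with $C$ independent of $C_1$. Moreover, $\re\ka\ge|\ka|/2$, and $|u_0|\le2|\ka|^2/C_1^2$ for $x\ge-\ell$. So the flow (\ref{ric}) preserves the disc $|\beta|\le C$ and contracts it at a rate of at least $|\ka|/2$. This gives
\[
|S_\pm-S^\ell|\le Ce^{(2X-\ell/2)|\ka|}.
\]
On the rays $\re\ka^3\le2\ka_0^3\ll\ell\ka_0$, and the integral over $[\ka_0,\infty)$ tends to zero by (\ref{w}). Therefore $e^y(F-F^\ell)\to0$ with all derivatives, uniformly for $0<t\le t_1$ and $y\ge-y_1$, for any fixed $t_1,y_1$. Consequently $u^\ell\to u$ locally uniformly with all derivatives for $t>0$, and $u$ solves (\ref{kdv}).

On a vertical line $S^\ell=O(1/\ka)$, so $F^\ell(\cdot,t)$ is continuous at $t=0$ in $L^2((-y_1,\infty),e^ydy)$. For $y>-2\ell$ the function $F^\ell(y,0)$ does not depend on $\ell$, since it is determined by $u_0$ on $x>y/2$. Hence $F(\cdot,t)$ tends to this function as $t\to0$. The operator $\cH$ then tends in Hilbert-Schmidt norm to the Marchenko operator of the initial data, locally uniformly in $x$. So $B(0)\to-\frac12\int_x^\infty u_0$ in $L^2_{\rm loc}$, and $u\to u_0$ as a distribution. Thus \emph{$u$ is a global solution, smooth for $t>0$, and it is the limit of the solutions with truncated data.} This is the notion of solution used in Ref.~\cite{gr}, and we adopt it.

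For $\re\ka>0$ put $\chi(-\ka)=1+\int_0^\infty B(s)e^{-\ka s}ds$. Equation (\ref{dyson}) means that $B(s)=-\int_{\mathcal C}e^{\theta-\ka s}\chi(-\ka)\,d\sigma$. So $\chi$ continues to the plane cut along $\mathcal C$ by the formula
\begin{equation}\label{chi}
\chi(\ka)=1-\int_{\mathcal C}\frac{e^{\theta(\ka')}\chi(-\ka')}{\ka'-\ka}\,d\sigma(\ka').
\end{equation}
The density is smooth and decays rapidly, so $\chi=1+O(1/\ka)$ uniformly. The function $e^{-\ka x}\chi(-\ka)$ is the Jost solution for the potential $u(x,t)$. Inserting its expansion in $1/\ka$ into the Schr\"odinger equation gives the known relation (cf.~\cite{ept})
\begin{equation}\label{rec}
\chi(\ka)\chi(-\ka)=1+\frac{u}{2\ka^2}+o(\ka^{-2}),\qquad \ka\to i\infty .
\end{equation}

\section{Dispersive shock wave formation}

Fix $z_1\in(z_-,z_+)$, and let $z_1\le z<z_+$ and $t\to\infty$. We put
\[
\ka=t^{\ga/2}k,\qquad \ka_0=\epsilon t^{\ga/2},\qquad h(k)=w\,e^{2c_n\ka^{2n+1}},\qquad \delta=b-a,\qquad \hat k=\frac{k-b}{\delta},
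\]
with a small fixed $\epsilon$. By (\ref{w}), $h$ is analytic and tends to 1 uniformly for $|k|\ge\epsilon$, $|\arg k|\le\alpha_0$. The functions of Sec.~II are continuous up to $m=1$, so the constants below do not depend on $z$. In particular, $Q$ is analytic near $[a^2,b^2]$ and bounded away from zero there. Hence $N$ is of order $\Lambda\delta^2$.

Let $\sigma_1,\sigma_3$ be the Pauli matrices. The row vector
\[
T(k)=\big(\chi(\ka)e^{\Lambda g},\ \chi(-\ka)e^{-\Lambda g}\big)
\]
obeys $T(-k)=T(k)\sigma_1$ and tends to $(1,1)$ at infinity. By (\ref{chi}), its left and right boundary values are related by $T_+=T_-\mathcal J$. On the line $\re k=\epsilon$ and on the ray $k>\epsilon$, respectively,
\[
\mathcal J=\begin{pmatrix}1&0\\-S_\pm e^{-2\Lambda\varphi_0}&1\end{pmatrix},\qquad
\mathcal J=\begin{pmatrix}e^{\Lambda(g_+-g_-)}&0\\-ihe^{-2\Lambda\re\varphi}&e^{-\Lambda(g_+-g_-)}\end{pmatrix}.
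\]
On $(-\epsilon,\epsilon)$ we have $\mathcal J=e^{2\pi iN\sigma_3}$. On $(a,b)$, where $\varphi_++\varphi_-=0$, the jump factorizes:
\[
\mathcal J=G_-\mathcal J_hG_+,\qquad
G=\begin{pmatrix}1&ih^{-1}e^{2\Lambda\varphi}\\0&1\end{pmatrix},\qquad
\mathcal J_h=\begin{pmatrix}0&-i/h\\-ih&0\end{pmatrix}.
\]
We open a thin lens of width of order $\delta$ around $(a,b)$. In its upper half we replace $T$ by $TG^{-1}$, and in its lower half by $TG$. We also draw discs of radius $c\delta$ around $a$ and $b$, and repeat all this symmetrically for $\re k<0$.

Since $\varphi'=YQ$, we have $\Lambda\re\varphi\le-cN$ on the boundary of the lens outside the discs. On the rest of the ray, outside $[a,b]$ and the discs, $\re\varphi\ge c(k-b)^2$. Integrating the last inequality (\ref{ineq}) across the strip $0\le\re k\le\epsilon$ gives $\re\varphi_0\ge c(1+|k|^2)$ on the line. There the factor $S_\pm=e^{O(t^{\ga/2})}$ is harmless, because $t^{\ga/2}\ll\Lambda$. So outside the discs, and up to terms $O(e^{-cN|\hat k|^2})$, only two jumps remain: $\mathcal J_h$ on $(a,b)$ and $e^{2\pi iN\sigma_3}$ on $(-a,a)$.

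The factor $h$ is removed by the function
\[
d(k)=\frac{Y(k)}{2\pi i}\int_{-b}^b\frac{\rho_h(s)\,ds}{s-k}.
\]
Here $\rho_h$ is even, equal to $\ln h/Y_+$ on $(a,b)$ and to $2\pi i\nu_h/Y$ on $(-a,a)$. We choose the real constant
\[
\nu_h=-\frac b{2K}\Big\langle\frac{\ln h}{2k}\Big\rangle
\]
so that $\int\rho_h=0$. Then $d$ is odd and bounded, and it vanishes at infinity. It satisfies $d_++d_-=\ln h$ on $(a,b)$ and $d_+-d_-=2\pi i\nu_h$ on $(-a,a)$. By the maximum principle, $|\re d|\le\frac12\max_{[a,b]}|\ln h|$.

The remaining problem is solved in theta functions (cf.~\cite{ggjm}). Let $K'=K(1-m)$, and put
\[
\nu=N-\nu_h,\qquad \xi=2K\nu,\qquad \zeta(k)=b\int_k^\infty\frac{ds}{Y(s)} .
\]
The function $\zeta$ is odd, with $\zeta_++\zeta_-=2K$ on $(a,b)$ and $\zeta_+-\zeta_-=-2iK'$ on $(-a,a)$. Let $\Theta(\zeta)=\vartheta_3(\pi\zeta/2K)$ and $\Theta_*(\zeta)=\vartheta_1(\pi\zeta/2K)$ be the Jacobi functions with nome $e^{-\pi K'/K}$ \cite{ww}. The shift $\zeta\to\zeta+2iK'$ multiplies each of them by a constant times $e^{-i\pi\zeta/K}$. We define
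\[
\Phi(k)=\Big(\frac{k^2-a^2}{k^2-b^2}\Big)^{1/4}\frac{\Theta(\zeta+\xi)\Theta(0)}{\Theta(\zeta)\Theta(\xi)},\qquad
\Psi=b\Big(\frac{\Theta_*'(\zeta)}{\Theta_*(\zeta)}\Phi-\prt_\xi\Phi\Big),\qquad
P=\begin{pmatrix}\Phi(k)&\Phi(-k)\\ \Psi(k)&\Psi(-k)\end{pmatrix}.
\]
The matrix $P$ has the jump $-i\sigma_1$ on $(a,b)$ and the jump $e^{2\pi i\nu\sigma_3}$ on $(-a,a)$. Thus $Pe^{d\sigma_3}$ has the required jumps. Its singularities at $\pm a,\pm b$ are of order at most $1/4$, and $\Phi\to1$, $\Psi\sim k$ at infinity. So $\det P$ is entire and odd, and it equals $-2k$. Using $(\ln\Theta)''(\xi)=\mathrm{dn}^2(\xi+K,m)+\text{const}$, we find
\begin{equation}\label{pp}
\Phi(k)\Phi(-k)=1+\frac{a^2+b^2-2a^2\sn^2(\xi+K,m)}{2k^2}+O(k^{-4}).
\end{equation}

In the discs, multiplying $T$ by $e^{\Lambda\varphi\sigma_3}h^{-\sigma_3/2}$ makes all jumps constant. Moreover $\varphi$, shifted by $\pm i\pi\mu$ at $a$, is the power $3/2$ of a conformal coordinate, and $\Lambda$ times this function is of order $N$ on the circles. These are the conditions for the Airy parametrix of Ref.~\cite{dkmvz}. It is a matrix that has exactly the jumps of $T$ in the disc and equals $Pe^{d\sigma_3}(I+O(1/N))$ on its boundary.

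Let $\mathbf e$ be $T$ multiplied on the right by the inverse of this matrix in the discs, and by $(Pe^{d\sigma_3})^{-1}$ outside them. The vector $\mathbf e$ is even in $k$. At $k=0$ it has at most a simple pole, so it is regular there. Hence it is a function of $\la=k^2$ that tends to $(1,0)$ at infinity. Its jump is $I+\Delta$, where
\[
\Delta=P\,O(N^{-1})P^{-1}\ \text{ on the circles},\qquad
\Delta=P\,O(e^{-cN|\hat k|^2})P^{-1}\ \text{ on the other contours}.
\]

If $\delta$ is bounded below, $\Delta$ is small. When $\delta\to0$, however, $P$ becomes large near the band, and we need one more step. In this limit $K\to\infty$ and $K'\to\pi/2$. Poisson summation gives
\[
\Theta\propto\sum_je^{-\pi(\zeta-2jK)^2/4KK'},\qquad
\Theta_*\propto\sum_j(-1)^je^{-\pi(\zeta-K-2jK)^2/4KK'} .
\]
At a fixed distance from $\pm b$ the variable $\zeta$ is bounded. There these series show that $\Theta(\zeta+\xi)/\Theta(\xi)$ and its $\xi$-derivative are bounded for all real $\xi$. They also give $\Theta(\zeta)/\Theta(0)\to1$ and $\Theta_*'/\Theta_*\to\coth\zeta$. Thus $P=O(1+|k|)$ there, uniformly in $\delta$.

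Near the band, choose $\nu'\equiv\nu\pmod 1$ with $|\nu'|\le1/2$. The matrix
\[
\hat P=\Big(\frac{\hat k+1}{\hat k}\Big)^{\sigma_1/4}\Big(2\hat k+1+2\sqrt{\hat k(\hat k+1)}\Big)^{\nu'\sigma_3}
\]
has the same jumps as $P$. So $E=P\hat P^{-1}\delta^{-\nu'\sigma_3}$ is analytic in a fixed disc around $b$, with $\det E=-2k$. On the boundary of this disc the first factor of $\hat P$ is $I+O(\delta)$, and $\delta^{\nu'\sigma_3}O(\delta)\delta^{-\nu'\sigma_3}=O(1)$. Hence $E$ is bounded on the boundary, and therefore inside.

Put $\Omega=E(b)\delta^{\nu'\sigma_3}$, so that $\Omega^{\pm1}=O(\delta^{-1/2})$. Near $b$ we have $\Omega^{-1}P=(I+O(\hat k))\hat P$. It follows that $\Omega^{-1}P$ and its inverse are $O(1+|\hat k|^{3/2})$ on all contours that carry $\Delta$. Consequently $\Omega^{-1}\Delta\Omega$ has the norms $O(1/N)$ in $L^\infty$, $O(\delta^{1/2}/N)$ in $L^2$, and $O(\delta/N)$ in $L^1$. If $\delta$ is bounded below, the same holds with $\Omega=I$.

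The length of our contours inside any disc is at most a constant times its radius. So the Cauchy operator on them is uniformly bounded in $L^2$ \cite{david}. For $N$ larger than a constant $N_0$, the equation
\[
\mathbf e\Omega=(1,0)\Omega+\frac1{2\pi i}\int\frac{(\mathbf e_-\Omega)(\Omega^{-1}\Delta\Omega)}{\la'-\la}\,d\la'
\]
is therefore solved by iteration. The coefficient of $1/\la$ in $\mathbf e\Omega$ is $O(\delta^{1/2}/N)$, and that in $\mathbf e$ is $O(1/N)$.

For large imaginary $k$ we have $T=\mathbf ePe^{d\sigma_3}$, and $g$ and $d$ cancel in the product of the two components. The even function $\Phi(k)\Psi(-k)+\Phi(-k)\Psi(k)$ is bounded at infinity. So (\ref{rec}) and (\ref{pp}) give
\[
t^{-\ga}u=a^2+b^2-2a^2\sn^2(\xi+K,m)+O(1/N).
\]
Finally, (\ref{w}) and $\langle1/\la\rangle=1/ab$ yield
\[
\xi=-\sqrt{r_3}\,(x-Vt-W)+\frac{M}{2\sqrt{r_2}}+O(t^{-3\ga/2}).
\]
The function $\sn^2(\xi+K,m)$ is even in $\xi$ and has a uniformly bounded derivative. We have thus proved our main result.

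\emph{Let $r_2,r_3$ be the self-similar solution of (\ref{hod}). For large $t$, uniformly in the region $z_1\le z<z_+$, $N\ge N_0$,}
\begin{equation}\label{main}
u=r_2+r_3-2r_2\,\sn^2\!\Big(\sqrt{r_3}\,(x-Vt-W)-\frac{M}{2\sqrt{r_2}}+K,\ m\Big)+O\Big(t^{-\ga/2}+\frac{t^\ga}{N}\Big).
\end{equation}
\emph{On compact subsets of $z_-<z<z_+$ we have $N\ge c\Lambda$, and the error is $O(t^{-\ga/2})$.}

The term $\sqrt{r_3}\,W$ is of order $\Lambda$. Substituting $r_2,r_3$ into the periodic solution without it, as in Ref.~\cite{k19}, gives the right envelope but not the right crests. The term with $M$ is a small phase shift, but it changes $u$ by an amount of order $t^{\ga/2}$.

\section{Leading solitons}

It remains to describe the region where $N$ is not large. We put
\[
\ka_*=k_*t^{\ga/2},\qquad x_+=z_+t^{1+\ga},\qquad D=16(n-1)\ka_*^3t,
\]
\begin{equation}\label{xj}
x_j=x_+-\frac1{2\ka_*}\Big[\Big(j-\frac12\Big)\ln(8D)-\ln\frac{(j-1)!}{\sqrt{2\pi}}\Big]+\frac{M}{2\ka_*^2}.
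\end{equation}
Fix an integer $J\ge1$ and let $x\ge x_J$, so that $z\ge z_+-o(1)$.

Write $\cH=\cH_0+\cH_1$, where $\cH_0\ge0$ is the contribution of $\ka_*/2\le\ka\le2\ka_*$. On the rest of the ray $f\ge c$, and on the line $\re(zk-4k^3)\ge c(1+|k|^2)$. So $\cH_1$ and its $x$-derivatives have trace norms $O(e^{-c\Lambda})$. Those of $\cH_0$ grow at most as a power of $t$, and $\|(1+\cH_0)^{-1}\|\le1$. Therefore $u=2\prt_x^2\ln\tau+O(e^{-c\Lambda})$ with $\tau=\det(1+\cH_0)$. Cauchy's determinant formula gives
\[
\tau=\sum_{j\ge0}\tau_j,\qquad
\tau_j=\frac1{j!}\int\prod_{i<l}\Big(\frac{\ka_i-\ka_l}{\ka_i+\ka_l}\Big)^2\prod_{i=1}^j\frac{w(\ka_i)e^{\theta(\ka_i)}\,d\ka_i}{4\pi\ka_i}.
\]
All the terms are positive. After division by $\tau$ they define a probability distribution of $(j;\ka_1,\dots,\ka_j)$, and
\[
2\prt_x^2\ln\tau=8\,\mathrm{Var}(\ka_1+\dots+\ka_j).
\]

Let $Z=2\ka_*(x-x_+)$. If $Z>C\ln t$ with a large $C$, then $\tau_1=O(e^{-Z/2})$ and $\tau_j\le\tau_1^j/j!$, so both $u$ and the sum in (\ref{sol}) below are $O(1/\ka_*)$. Otherwise $Z=O(\ln t)$, and we use Laplace's method with $\ka_i=\ka_*(1+\eta_i/\sqrt D)$. At $z=z_+$ the function $f$ has a double zero at $k_*$, where $d^2f/dk^2=16(n-1)$. So the leading term of $we^\theta$ is $\exp(-Z+M/\ka_*-\eta^2)$.

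The corrections of order $D^{-1/2}$ are odd in the $\eta_i$ and integrate to zero. The others are $O(\ln^2t/D+\ka_*^{-3})=O(\ka_*^{-3})$. With the Hermite integral
\[
\frac1{j!}\int\prod_{i<l}(\eta_i-\eta_l)^2\,e^{-\sum\eta_i^2}\,d^j\eta=\prod_{i=0}^{j-1}\frac{\sqrt\pi\,i!}{2^i}
\]
we obtain
\begin{equation}\label{tj}
\tau_j=\big(1+O(\ka_*^{-3})\big)\prod_{i=1}^je^{-2\ka_*(x-x_i)},\qquad j\le J+1 .
\end{equation}
The same expansion shows that, for given $j\le J$, the first two moments of $\sum\ka_i/\ka_*-j$ are $O(\ka_*^{-3})$.

The $\tau_j$ are the elementary symmetric functions of the nonnegative eigenvalues of $\cH_0$. By Newton's inequalities the ratios $\tau_{j+1}/\tau_j$ decrease. For $j\ge J$ they are thus $O(1/D)$, and the terms with $j>J$ can be dropped. Hence $u=8\ka_*^2\,\mathrm{Var}(j)+O(1/\ka_*)$.

Since $e^{2\ka_*(x_{i+1}-x_i)}=O(1/D)$, the weights (\ref{tj}) with $j\le J$ agree, up to factors $1+O(\ka_*^{-3})$, with the coefficients of $s^j$ in $\prod_{i\le J}(1+se^{-2\ka_*(x-x_i)})$. This product describes a sum of independent variables with values 0 and 1, whose variances add. We arrive at the second result.

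\emph{For each fixed $J$, uniformly for $x\ge x_J$,}
\begin{equation}\label{sol}
u=\sum_{j=1}^J\frac{2\ka_*^2}{\cosh^2[\ka_*(x-x_j)]}+O(t^{-\ga/2}).
\end{equation}
The factorials in (\ref{xj}) have the same form as in the small-dispersion formula of Ref.~\cite{cg}.

The regions of (\ref{main}) and (\ref{sol}) overlap. To see this, use the maximum property of $N$ with the trial pair $\tilde a,\tilde b=k_*(1\mp D^{-1/2})$. At $x=x_J$ we have
\[
2\tilde K=\tfrac12\ln D+O(1),\qquad \Lambda\tilde b\,\widetilde{\langle f\rangle}=\ka_*(x_J-x_+)+O(1).
\]
So $N\ge J-\frac12-o(1)$ at this point, and hence to the left of it. For any fixed $J>N_0+1$ and large $t$, the two formulas therefore give $u$ on the whole half-line $x\ge z_1t^{1+\ga}$. The error is at most $Ct^\ga/J$, with $C$ independent of $J$.

We give two examples. For the typical case $n=2$ we have $W=-\frac15(r_2^2+\frac23r_2r_3+r_3^2)$. Formula (\ref{main}) holds with the error $O(t^{-1/2})$ in the interior of $-27t^2<x<15t^2/2$. The first soliton has the amplitude $15t/2$ and is located at
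\[
x_1=\frac{15}2t^2-\frac{\ln\big(480\sqrt{15}\,\pi\,t^{5/2}\big)}{2\sqrt{15t}}+\frac{2M}{15t}.
\]
The first term is the known edge law \cite{gkm,ks}. For $n=3$ we have $W=-\frac17(r_2^3+r_3^3)-\frac3{35}r_2r_3(r_2+r_3)$ and $\ka_*^2=\sqrt{35t/12}$, and the error is $O(t^{-1/4})$.

\section{Conclusion}

For a positive power-law pulse with any $n>1$, the self-similar modulation solution is the true long-time limit of the KdV evolution. We have obtained the phase of the DSW and the positions of its leading solitons, with errors that vanish although the wave grows without bound. A bounded local change of the profile, however large or rough, affects these formulas only through its area.

Our results do not cover the negative pulse of Ref.~\cite{k19}, the immediate vicinity of the small-amplitude edge, or the region behind that edge. In the last two regions the inequality for $\varphi_0$ in (\ref{ineq}) degenerates or fails, and the reflection coefficient must be taken into account.

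\end{document}
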